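\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arccot}{arccot}
\begin{document}

\title{Tunnelling pairs and critical angles in scissor-shaped waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bound states of the Dirichlet Laplacian in two strips of unit width crossing at an angle $\theta$. For small $\theta$ they form even--odd pairs. We derive a single formula for the gap in a pair, including its prefactor, which holds with relative error $O(\theta^{1/3})$ from the ground state up to the continuum threshold. We also locate the critical angles at which new states appear. This determines the number of bound states exactly outside narrow windows of $\theta$, and shows that it is $2(\sqrt3-\pi/3)/\theta+O(1)$. Near a small critical angle we prove a quadratic law for the binding energy and find its coefficient asymptotically. Strict monotonicity of all the eigenvalues is proved in the whole range $0<\theta\le\pi/2$.
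\end{abstract}

\maketitle

\section{Introduction}

It has been known since the late 1980s that a bend or a junction of hard-wall channels can trap a wave below the cutoff frequency \cite{exner,schult}; the subject is surveyed in \cite{kovarik}. Sharp geometries are of special interest because they bind many states. The best understood one is the broken strip \cite{avishai}. Its eigenvalues are monotone in the opening angle, their number grows as the inverse of this angle \cite{dlr,nazshanin}, and each fixed eigenvalue has a complete small-angle expansion \cite{dr}. Small-angle results also exist for a skewed T-junction \cite{nazT} and for crossed cylinders \cite{bmn}.

Here we consider the ``scissors'' of Bulgakov, Exner, Pichugin and Sadreev \cite{beps}, two strips of unit width crossing at an angle $\theta$. These authors argued that the bound states move down and multiply as $\theta$ decreases, and that they form pairs of opposite parity with an exponentially small gap. They gave the bound $N\ge0.225/\theta$ for their number ($\theta$ in radians). Numerically they found that the second state appears at about $71.5^\circ$, and that the binding energy is quadratic near such a critical angle.

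We know of no later work that determines the gaps or the critical angles of the scissors. The closest results on tunnelling are estimates for a thin polygon \cite{ourmieres} and splitting formulas for distant windows \cite{be}, Robin corners \cite{hp} and singular one-dimensional wells \cite{gmr}. They concern a fixed level. A quadratic threshold law is known for a Neumann window \cite{beg,nazwindow}. For the broken strip, the nature of the threshold solutions at the critical angles is left open in \cite{cn}.

We will describe all the bound states at small $\theta$ with errors that are uniform in the level number. The gap in a pair is given by one expression in Bessel and Airy functions. It is exponentially small deep in the spectrum and reaches one third of the distance between pairs at the threshold. The critical angles are asymptotically given by two arithmetic progressions in $1/\theta$, with explicit offsets. The true constant in the counting law is $1.3697\ldots$, so the bound of \cite{beps} is not asymptotically exact, as was stated there. Finally, we prove the quadratic law at small critical angles and find where it turns into a linear one.

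\section{Polar coordinates as a way to separate the modes of the scissors}

Put $\alpha=\theta/2$ and $x_{1,2}=y\cos\alpha\pm x\sin\alpha$. The scissors are the union of the strips $|x_1|<1/2$ and $|x_2|<1/2$. The essential spectrum is $[\pi^2,\infty)$, and by bound states we mean eigenvalues below $\pi^2$. We shall see that all of them are even in $y$. It thus suffices to study the quarter $x,y>0$ with the Neumann condition at $y=0$, and with the Neumann (sign $+$) or Dirichlet (sign $-$) condition at $x=0$.

In this section $\theta$ is small and $\pi^2/4\le E\le\pi^2$. We write
\[
\nu=\frac\pi\theta,\quad R=\frac1{\sin\alpha},\quad k=\sqrt E,\quad p=\sqrt{E-\frac{\pi^2}4},\quad \kappa=\sqrt{\pi^2-E},\quad \omega=\kappa+\theta^{1/3}.
\]
The constants $C,c>0$, and those implicit in $O$ and $\asymp$, do not depend on $\theta$, $E$ or the level number. Functions in quadratic forms are real.

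\medskip\noindent\emph{The quarter as a half-strip.}
The inner corners are $(\pm R/2,0)$, and the upper wall of the quarter, when prolonged, passes through the left one. Let $(r,\varphi)$ be polar coordinates centred there, and put $s=r\cos(\alpha-\varphi)$, $t=r\sin(\alpha-\varphi)$. The quarter is given by $0<\varphi<\alpha$, $t<1$, $r\cos\varphi>R/2$. Its long central part is therefore an exact sector. (Sectors have been used in a similar way for thin triangles \cite{freitas}.)

Put $\rho_0=R/2$ and $\rho_1=\rho_0+1$. We parametrize the quarter by $\rho>\rho_0$, $0<\tau<1$:
\begin{align*}
&\varphi=\alpha(1-\tau),\qquad r=\rho+(\rho_1-\rho)_+\,\rho_0(\sec\varphi-1) &&(\rho\le R),\\
&(s,t)=(\rho,\tau)+(R+1-\rho)_+\,(R\cos\alpha\tau-R,\ R\sin\alpha\tau-\tau) &&(\rho\ge R).
\end{align*}
This is the polar map for $\rho<R$ and a rigid motion for $\rho>R$, except on the squares $T_0=\{\rho_0<\rho<\rho_1\}$ and $T_1=\{R<\rho<R+1\}$. On them the metric is changed by $O(\theta)$. Set $v=(\alpha\rho)^{1/2}u$ for $\rho\le R$ and $v=u$ for $\rho\ge R+1$, interpolating the factor linearly in between. After an integration by parts, $\int(|\nabla u|^2-Eu^2)$ becomes
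\begin{equation}\label{form}
Q[v]=\int_{\rho<R}\Big(v_\rho^2+\frac{v_\tau^2}{\alpha^2\rho^2}-\frac{v^2}{4\rho^2}-Ev^2\Big)+\int_{\rho>R}(|\nabla v|^2-Ev^2)+b_0[v]+b_1[v].
\end{equation}
The forms $b_i$ collect the changes of the metric and the boundary terms. They depend only on $v|_{T_i}$, and
\[
|b_i[v]|\le C\theta\|v\|^2_{H^1(T_i)},\qquad |\partial_Eb_i[v]|\le C\theta\|v\|^2_{L^2(T_i)}.
\]
The function $v$ vanishes at $\tau=0$, at $\tau=1$ for $\rho>R$, and in the odd case at $\rho=\rho_0$.

The first integral in (\ref{form}) is diagonal in the modes $\chi_j=\sqrt2\sin((j+\frac12)\pi\tau)$, $j\ge0$, with the potentials
\[
P_j(\rho)=\frac{(2j+1)^2\nu^2-1/4}{\rho^2}.
\]
For $j\ge1$ put $\beta_j=((j+\frac12)^2\pi^2-E)^{1/2}$ and $\kappa_j=(j^2\pi^2-E)^{1/2}$. On $[\rho_0,R]$ we have
\begin{equation}\label{pj}
P_j-E\ge\beta_j^2(1-C\theta^2)>9,\qquad |P_j-E-\beta_j^2|\le C\theta j^2(1+R-\rho).
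\end{equation}
Only the lowest mode can propagate.

\medskip\noindent\emph{The lowest mode.}
The equation
\begin{equation}\label{bessel}
-g''+(P_0-E)g=0
\end{equation}
has the solutions
\[
g_J=\sqrt{\pi\rho/2}\,J_\nu(k\rho)=M\sin\vartheta,\qquad g_Y=-\sqrt{\pi\rho/2}\,Y_\nu(k\rho)=M\cos\vartheta .
\]
Here $M>0$ and $\vartheta(\rho)=\Theta(k\rho)$, where $\Theta$ is the continuous branch of $\arctan(-J_\nu/Y_\nu)$ with $\Theta(0+)=0$. Since $g_J'g_Y-g_Jg_Y'=1$,
\begin{equation}\label{thetaprime}
\vartheta'=M^{-2},\qquad \Theta'(\xi)=\frac2{\pi\xi\,[J_\nu^2(\xi)+Y_\nu^2(\xi)]}.
\end{equation}
For $\nu>1/2$ the function $\Theta'$ is increasing and smaller than one \cite[Sec.~13.74]{watson}.

We use Olver's expansions \cite[Sec.~10.20]{dlmf}, which are uniform for $z$ in compact subsets of $(0,\infty)$:
\begin{align*}
J_\nu(\nu z)&=F\nu^{-1/3}\big[(1+O(\nu^{-2}))\Ai+O(\nu^{-4/3})\Ai'\big],\\
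J_\nu'(\nu z)&=-\frac{2}{zF}\,\nu^{-2/3}\big[(1+O(\nu^{-2}))\Ai'+O(\nu^{-2/3})\Ai\big].
\end{align*}
The same formulas hold for $-Y_\nu$ with $\Bi$ in place of $\Ai$. The Airy functions are taken at $\nu^{2/3}\zeta$, where $\frac23\zeta^{3/2}=\artanh\sqrt{1-z^2}-\sqrt{1-z^2}$ is continued analytically through $z=1$, and $F=(4\zeta/(1-z^2))^{1/4}$. They have the following consequences.

(a) For $\nu-C\le\xi\le3\nu$ we have $\Theta'\ge c\theta^{1/3}$ and $|\Theta''|\le C\theta^{1/3}\Theta'$. For $\xi=\nu+O(1)$ we have $\Theta=\pi/6+o(1)$ and $\Theta'=O(\theta^{1/3})$.

(b) For $\xi/\nu$ in a compact subset of $(1,\infty)$,
\[
\Theta=\sqrt{\xi^2-\nu^2}-\nu\arccos\frac\nu\xi+\frac\pi4+O(\theta),\qquad \Theta'=\sqrt{1-\frac{\nu^2}{\xi^2}}+O(\theta),\qquad \Theta''=O(\theta).
\]

(c) Define
\begin{equation}\label{action}
S(E)=\artanh\frac\kappa\pi-\frac\kappa\pi\asymp\kappa^3,\qquad Z=\Big(\frac{3\nu S}2\Big)^{2/3}.
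\end{equation}
At $\rho=\rho_0$ we have $z=(k/\pi)(1+O(\theta^2))$, so the Airy argument is $Z+O(\theta^{4/3})$. Also $1+\sqrt Z\asymp\nu^{1/3}\omega$. Hence, at $\rho_0$,
\begin{equation}\label{ratios}
\frac{g_J}{g_Y}=\frac{\Ai(Z)}{\Bi(Z)}(1+O(\theta)),\qquad
\frac{g_J'}{g_Y'}=\frac{\Ai'(Z)}{\Bi'(Z)}\Big(1+O\Big(\frac\theta\omega\Big)\Big),\qquad
\frac{g_J'}{g_J}\asymp-\frac{g_Y'}{g_Y}\asymp\omega .
\end{equation}

The two parities will enter through the phase shifts
\[
\delta_+(E)=-\arctan\frac{\Ai'(Z)}{\Bi'(Z)}>0,\qquad \delta_-(E)=-\arctan\frac{\Ai(Z)}{\Bi(Z)}<0 .
\]
The Wronskian $\Ai\Bi'-\Ai'\Bi=1/\pi$ shows that $|\delta_\pm|$ increases with $E$ up to the value $\pi/6$ at $E=\pi^2$, and that
\begin{equation}\label{G}
\delta_+-\delta_-=\arccot\big[\pi(\Ai\Ai'+\Bi\Bi')(Z)\big].
\end{equation}
The Airy asymptotics give $|\delta_\pm|=\frac12e^{-2\nu S}(1+O(Z^{-3/2}))$ for large $Z$. In the whole range, $|\delta_\pm|\asymp e^{-2\nu S}$ and $|\partial_E\ln|\delta_-||\le C\nu\omega$.

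\medskip\noindent\emph{Reflection from the inner corner.}
For $j\ge1$ let $d_j^N$ be the minimum of $\int_{\rho_1}^R(h'^2+(P_j-E)h^2)$ under the condition $h(R)=1$. Let $d_j^D$ be the minimum when also $h(\rho_1)=0$. For $f\in H^1(T_1)$ vanishing at $\tau=0,1$ put
\[
f_j=\int_0^1f(R,\tau)\chi_j\,d\tau,\qquad \tilde f_j=\sqrt2\int_0^1f(R+1,\tau)\sin j\pi\tau\,d\tau .
\]
Minimizing (\ref{form}) over the arm $\rho>R+1$ and over the higher modes in $(\rho_1,R)$ leads to the forms
\[
a^{N,D}[f]=\sum_{j\ge1}d_j^{N,D}f_j^2+\int_{T_1}(|\nabla f|^2-Ef^2)+b_1[f]+\sum_{j\ge1}\kappa_j\tilde f_j^2 .
\]
Let $a^0$ be the form with $b_1$ omitted and $d_j$ replaced by $\beta_j$. Denote by $m^N,m^D,m^0$ the minima of the three forms under the condition $f_0=1$.

\medskip\noindent\textbf{Lemma 1.} \emph{The function $m^N$ is nonincreasing in $E$ and uniformly Lipschitz in $\kappa$. Moreover, $m^N=m^0+O(\theta)$, $\,0\le m^D-m^N\le Ce^{-3R}$, and}
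\begin{equation}\label{eta}
m^0=p\cot\eta,\qquad \eta(E)=\sum_{l=2}^\infty(-1)^l\arcsin\frac{2p}{\pi\sqrt{l^2-1}} .
\end{equation}

\noindent\emph{Proof.} We have $|d_j^N-\beta_j|\le C\theta j$. The lower bound follows from the first inequality in (\ref{pj}), and the upper one from the second with the trial function $e^{\beta_j(\rho-R)}$. The minimizer $h$ satisfies $-\partial_Ed_j^N=\int h^2\le C$. By the maximum principle, $0<h\le\cosh3(\rho-\rho_1)/\cosh3(R-\rho_1)$. Multiplying $h$ by a linear cut-off on $(\rho_1,\rho_1+1)$ and using its equation, we get
\[
0\le d_j^D-d_j^N\le\int_{\rho_1}^{\rho_1+1}h^2\le Ce^{-3R}.
\]

The forms are uniformly bounded, since $\sum j(f_j^2+\tilde f_j^2)\le C\|f\|^2_{H^1}$. On the subspace $f_0=0$,
\[
a^0[f]\ge\|f(R,\cdot)\|^2+\|f_\rho\|^2+\big(\|f_\tau\|^2-\pi^2\|f\|^2\big)\ge c\|f\|^2_{H^1},
\]
and the same bound follows for $a^{N,D}$. The minimizers thus exist and are uniformly bounded. The minima inherit the monotonicity, the Lipschitz bound and the closeness of the forms.

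To find $m^0$ we use the classical Wiener--Hopf solution for a bifurcated guide \cite{mittra}. By continuity we may assume $p,\kappa>0$. Put $X=\rho-R$, $\mu=(E+z^2)^{1/2}$ and
\[
K(z)=\prod_{j\ge1}\frac{1+z/\beta_j}{1+z/\kappa_j}.
\]
The product formulas for sine and cosine give $\mu\cot\mu=\mathrm{const}\cdot(z^2+p^2)K(z)K(-z)$. Fix $0<\epsilon<\kappa$. Since $\beta_j=(j+\frac12)\pi+O(1/j)$ and $\kappa_j=j\pi+O(1/j)$, comparison with $\Gamma(1+z/\pi)/\Gamma(\frac32+z/\pi)$ shows that $|K|$ is of the order $(1+|z|)^{-1/2}$ for $\mathrm{Re}\,z\ge-\epsilon$. Define
\[
U(X,\tau)=\frac1{2\pi i}\int_{\mathrm{Re}\,z=-\epsilon}e^{zX}K(z)\,\frac{\sin\mu\tau}{\mu\cos\mu}\,dz .
\]
By Plancherel's theorem $e^{\epsilon X}U\in H^1(\mathbb R\times(0,1))$. The function $U$ solves the Helmholtz equation and vanishes at $\tau=0$. The transform of $U_\tau(X,1)$ is $K$, which is analytic to the right of the contour, so $U_\tau(X,1)=0$ for $X<0$. The transform of $U(X,1)$ is $\mathrm{const}/((z^2+p^2)K(-z))$, which is analytic to the left, so $U(X,1)=0$ for $X>0$.

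Moving the contour to $\mathrm{Re}\,z=\epsilon$, we cross only the poles $\pm ip$, and
\[
-\arg K(ip)=\sum_{j\ge1}\Big(\arctan\frac p{\kappa_j}-\arctan\frac p{\beta_j}\Big)=\eta .
\]
Hence for $X<0$ the $\chi_0$-component of $U$ is a nonzero multiple of $\sin(\eta-pX)$, while the other components decay. The series (\ref{eta}) alternates with decreasing terms, so $0<\eta<\pi/2$, and we may normalize $U_0=1$. Green's formula gives $a^0(U,f)=p\cot\eta\cdot f_0$ for all $f$. Thus $U$ is the minimizer and $m^0=p\cot\eta$. $\square$

\medskip
The length $\ell(E)=\eta/p$ is positive and continuous. It is smooth in $E$ near $\pi^2/4$, where it takes the value $2\sigma/\pi$ with
\[
\sigma=\sum_{l\ge2}\frac{(-1)^l}{\sqrt{l^2-1}} .
\]
Let $R+L(E)$ be the first zero to the right of $R$ of the solution of (\ref{bessel}) with $g(R)=1$, $g'(R)=-m^N$. For bounded $X$ this solution is $O(\theta)$-close in $C^1$ to $\sin(\eta-pX)/\sin\eta$, which has a simple zero at $X=\ell$. Therefore $L=\ell+O(\theta)$. As a function of $E$ and of the initial slope, the position of the zero is uniformly Lipschitz, and it moves to the right when $m^N$ decreases. Put
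\[
\Lambda(E)=k(R+L(E)),\qquad \Psi(E)=\Theta(\Lambda(E)).
\]
For $E<E'$, with primes marking the quantities at $E'$, Lemma 1 gives
\begin{equation}\label{Lambda}
\Lambda'-\Lambda=R(k'-k)+O(\kappa-\kappa'),\qquad \Lambda'-\Lambda\ge c(E'-E)/\theta .
\end{equation}
In particular $\Psi$ is increasing. Note that $\Psi$ is the same for both parities.

\section{Bound states and tunnelling}

Let $E_1^\pm\le E_2^\pm\le\dots$ be the bound-state energies of the states even ($+$) and odd ($-$) in $x$, and let $N$ be their total number. Put
\[
A=\sqrt3-\frac\pi3,\qquad \eta_*=\eta(\pi^2)=\sum_{l\ge2}(-1)^l\arcsin\sqrt{\frac3{l^2-1}} .
\]

\noindent\textbf{Theorem.} For $0<\theta\le\pi/2$ the following holds.
\begin{description}
\item[(i)] All bound states are even in $y$.
\item[(ii)] Each $E_n^\pm$ exists on an interval of angles with endpoints $0$ and $\theta_n^\pm\le\pi/2$, and is strictly increasing there.
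\end{description}
There is a $\theta_0>0$ such that for $\theta<\theta_0$ the following holds uniformly in $n$.
\begin{description}
\item[(iii)] The bound states are simple and alternate, $\pi^2/4<E_1^+<E_1^-<E_2^+<\cdots$. The energy $E=E_n^\pm$ satisfies
\begin{equation}\label{rule}
\Theta\big(k(R+\ell(E))\big)+\delta_\pm(E)=n\pi+O(\theta/\omega).
\end{equation}
\item[(iv)] For every pair, with $k$ and $Z$ taken at $E=E_n^+$,
\begin{equation}\label{gap}
E_n^--E_n^+=\pi E\,\big[J_\nu^2(kR)+Y_\nu^2(kR)\big]\,\arccot\big[\pi(\Ai\Ai'+\Bi\Bi')(Z)\big]\,\big(1+O(\theta^{1/3})\big).
\end{equation}
\item[(v)] The critical angles satisfy
\begin{equation}\label{critical}
\frac A{\theta_n^\pm}=n-\frac14\mp\frac16-\frac{\eta_*}\pi+O(n^{-2/3}),
\end{equation}
and
\begin{equation}\label{count}
N=\Big\lfloor\frac A\theta+\frac{\eta_*}\pi+\frac5{12}\Big\rfloor+\Big\lfloor\frac A\theta+\frac{\eta_*}\pi+\frac1{12}\Big\rfloor .
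\end{equation}
The exception is when one of the two arguments is within $C\theta^{2/3}$ of an integer; then (\ref{count}) is off by at most one.
\item[(vi)] Let $\theta_c=\theta_n^\pm<\theta_0$ and $\theta_c-\theta_c^2\le\theta<\theta_c$. Then $\kappa=(\pi^2-E_n^\pm)^{1/2}$ satisfies
\begin{equation}\label{threshold}
\frac{2\kappa}{\sqrt3\,\pi}+\frac{\sqrt3\,\kappa^2}{2\pi\theta_c}=\pi A\,\frac{\theta_c-\theta}{\theta_c^2}\,\big(1+O(\theta_c^{1/3})\big).
\end{equation}
\end{description}
Property (i), the monotonicity and the alternation were asserted in \cite{beps}, and we supply proofs. The main new results are (\ref{gap})--(\ref{threshold}).

\medskip\noindent\emph{Proof of (i) and (ii).}
As in \cite{beps}, we pass to the right-angle cross, using the coordinates $x_1,x_2$. With $\lambda=\cos\theta$ the Dirichlet form becomes
\[
q_\lambda=q_0+\lambda B,\qquad q_0[u]=\int(u_1^2+u_2^2),\qquad B[u]=2\int u_1u_2,\qquad u_i=\partial u/\partial x_i .
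\]
The usual Neumann decoupling of the central unit square from the arms (cf.\ \cite{pankrashkin}) gives
\begin{equation}\label{mean}
q_0[u]\ge\pi^2\|u\|^2\quad\text{if $u$ has zero mean over this square.}
\end{equation}
Let $u$ be odd in $y$. Then (\ref{mean}) applies. A line in the direction $(1,1)$ meets the half-cross $x_1+x_2>0$ in a segment along which $x_1$ varies by at most one, and $u$ vanishes at its ends. Hence $q_1[u]=\int(u_1+u_2)^2\ge\pi^2\|u\|^2$. Since $q_\lambda=(1-\lambda)q_0+\lambda q_1$, we obtain (i).

For (ii) we use a sign-type argument familiar from operator pencils in Pontryagin spaces. Let $u$ be an eigenfunction with $E<\pi^2$ at some $\lambda\in(0,1)$. Put $\hat q=q_0-E\|\cdot\|^2$ and $u^*(x_1,x_2)=u(-x_1,x_2)$. Then
\[
\hat q(u,\cdot)+\lambda B(u,\cdot)=0,\qquad \hat q(u^*,\cdot)-\lambda B(u^*,\cdot)=0 .
\]
Testing the first equation with $u^*$ and the second with $u$, we get $\hat q(u,u^*)=0$. Also $\hat q[u^*]=\hat q[u]$.

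The two functions are linearly independent. Otherwise the two equations would give $\partial_1\partial_2u=0$. In the arm along $x_1$, the derivative $u_1$ would then vanish, as it does on the wall. So $u\in L^2$ would vanish in this arm, and everywhere by analyticity.

If $\hat q[u]\le0$, then $\hat q\le0$ on a two-dimensional space, which contradicts (\ref{mean}). Thus $\lambda B[u]=-\hat q[u]<0$. The forms $q_\lambda$ are an analytic family, and along each analytic eigenvalue branch $dE/d\lambda=B[u]/\|u\|^2<0$ \cite{kato}. An eigenvalue below $\pi^2$ therefore persists and decreases when $\theta$ decreases. This proves (ii); existence for small $\theta$ follows from Lemma 2 below. By continuity of the min--max values, $E_n^\pm\to\pi^2$ as $\theta\uparrow\theta_n^\pm<\pi/2$. For later use, we note that in the original variables the derivative reads
\begin{equation}\label{hf}
\frac{dE}{d\theta}=\frac2{\sin\theta}\,\frac{\|u_x\|^2-E\sin^2\!\alpha\,\|u\|^2}{\|u\|^2}.
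\end{equation}

The remaining claims rest on a two-sided bound whose error is small \emph{relative} to the tunnelling phase. Let $N_\pm(E)$ be the number of eigenvalues $E_n^\pm<E$.

\medskip\noindent\textbf{Lemma 2.} \emph{For small $\theta$ and $\pi^2/4\le E\le\pi^2$, with $\varepsilon_\pm=C\theta\omega^{-1}|\delta_\pm|$,}
\[
\#\{n\ge1:\ n\pi<\Psi+\delta_\pm-\varepsilon_\pm\}\le N_\pm(E)\le\#\{n\ge1:\ n\pi<\Psi+\delta_\pm+\varepsilon_\pm\}.
\]

\noindent\emph{Proof.} It suffices to treat $E<\pi^2$ and pass to the limit. Then $N_\pm(E)$ is the negative index of $Q$. For $\rho<R$ write $v=g(\rho)\chi_0+w$ with $w\perp\chi_0$. By (\ref{pj}), the contribution of $w$ to the first integral in (\ref{form}) over $T_0$ is at least $c\|w\|^2_{H^1(T_0)}$. It absorbs the part of $b_0$ due to $w$. Hence $Q[v]\ge I^N[g]$, where
\[
I^{N,D}[g]=\int_{\rho_0}^R\big(g'^2+(P_0-E)g^2\big)\mp C\theta\|g\|^2_{H^1(\rho_0,\rho_1)}+m^{N,D}g(R)^2 ,
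\]
with the upper sign for $N$. Conversely, given $g$, take $w=0$ in $T_0$, and use $g(R)$ times the minimizers defining $m^D$ elsewhere. This gives a $v$, linear in $g$, with $Q[v]\le I^D[g]$. Thus $N_\pm(E)$ lies between the negative indices of $I^D$ and $I^N$. In the odd case these forms are restricted by $g(\rho_0)=0$.

Let $g$ solve the Euler equation of either form with the boundary condition at $\rho_0$. Since $P_0-E\ge-C\theta$ on $(\rho_0,\rho_1]$, we may take $g>0$ there. On this unit interval the coefficients differ from those of (\ref{bessel}) by $O(\theta)$. So for $\rho>\rho_1$, up to a positive factor, $g$ is the solution of (\ref{bessel}) with Cauchy data $(g_0,g_1)$ at $\rho_0$. These data are $(1,O(\theta))$ in the even case and $(O(\theta),1)$ in the odd case. Therefore $g$ is a positive multiple of $M\sin(\vartheta+\psi)$, where $|\psi|<\pi/2$ and
\[
\tan\psi=\frac{g_0g_J'-g_1g_J}{g_1g_Y-g_0g_Y'}\bigg|_{\rho_0}.
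\]
By (\ref{ratios}), $\psi=\delta_\pm(1+O(\theta/\omega))$. By (a), $0<\vartheta(\rho_1)<\pi/2$, so $g(\rho_1)>0$ implies $0<\vartheta(\rho_1)+\psi<\pi$.

By Sturm's oscillation theorem, the index of $I^N$ is the number of zeros of $g$ in $(\rho_0,R+L)$, where $g$ is continued past $R$ by (\ref{bessel}). This number is $\#\{n\ge1:n\pi<\Psi+\psi\}$. For $I^D$ the same holds with $L$, and hence $\Psi$, changed by $O(e^{-3R})$. This change is $O(\theta|\delta_\pm|)$, because $3R\ge6\nu/\pi$ while $2S\le2\ln(2+\sqrt3)-\sqrt3<1$. $\square$

\medskip\noindent\emph{Proof of (iii).}
At $E=\pi^2/4$ we have $\Psi=\pi/6+o(1)$ by (a), so there are no eigenvalues at or below this energy. Applying Lemma 2 at $E_n^\pm$ and just above it, we get
\begin{equation}\label{exact}
\Psi(E_n^\pm)=n\pi-\delta_\pm(E_n^\pm)\big(1+O(\theta/\omega)\big).
\end{equation}
Since $L=\ell+O(\theta)$ and $\Theta'<1$, this implies (\ref{rule}). It also gives
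\[
n\pi-\frac\pi5<\Psi(E_n^+)<n\pi<\Psi(E_n^-)<n\pi+\frac\pi5 .
\]
As $\Psi$ is increasing, the eigenvalues are simple and ordered as claimed. No member of the sequence is skipped. If $E_n^-$ exists, so does $E_n^+$ by min--max. If $E_{n+1}^+$ exists, Lemma 2 gives $N_-(\pi^2)\ge n$.

\medskip\noindent\emph{Proof of (iv).}
Write $E=E_n^+$, $E'=E_n^-$, $\Delta=E'-E$ and $d=|\delta_-(E')|\le C\exp(-c\nu\kappa'^3)$. The shifts $\delta_\pm$ have opposite signs, so (\ref{exact}) yields
\begin{equation}\label{diff}
\Psi(E')-\Psi(E)=\big(\delta_+(E)-\delta_-(E')\big)\big(1+O(\theta^{2/3})\big)\asymp d .
\end{equation}
By (\ref{Lambda}) and (a), $\Delta\le C\theta^{2/3}d$. If $E'\ge\pi^2/2$, then (b) improves this to $\Delta\le C\theta d$. Otherwise $d$ is exponentially small. In both cases
\[
\Delta\le C\theta\sqrt d,\qquad \kappa-\kappa'\le\sqrt\Delta\le C\theta^{1/2}.
\]
We now make three replacements in (\ref{diff}), each with relative error $O(\theta^{1/3})$.

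First, the bound on $\partial_E\ln|\delta_-|$ gives
\[
\ln\frac{\delta_-(E')}{\delta_-(E)}=O(\nu\omega'\Delta)=O\big((\kappa'+\theta^{1/3})e^{-c\nu\kappa'^3/2}\big)=O(\theta^{1/3}).
\]
Second, $\Lambda'-\Lambda$ may be replaced by $R\Delta/(2k)$. Indeed, if $\kappa'\ge\theta^{1/3}$, the remainder in (\ref{Lambda}) is $O(\Delta/\kappa')=O(\theta^{2/3}R\Delta)$. If $\kappa'<\theta^{1/3}$, it is $O(\theta^{1/2})$, whereas $\Lambda'-\Lambda\ge\Psi(E')-\Psi(E)\ge c$.

Third, $\Psi(E')-\Psi(E)=\Theta'(\xi)(\Lambda'-\Lambda)$ with $\xi=kR+O(1)$, and by (a) we may replace $\Theta'(\xi)$ by $\Theta'(kR)$. Altogether,
\begin{equation}\label{gap2}
\Delta=\frac{2k\,(\delta_+-\delta_-)(E)}{R\,\Theta'(kR)}\big(1+O(\theta^{1/3})\big).
\end{equation}
By (\ref{thetaprime}) and (\ref{G}) this is (\ref{gap}).

\medskip\noindent\emph{Proof of (v).}
At $E=\pi^2$ we have $p=\sqrt3\pi/2$, $\delta_\pm=\pm\pi/6$ and $\Lambda=2\nu+\pi\ell+O(\theta)$. By (b),
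\[
\Psi(\pi^2)=\nu A+\eta_*+\frac\pi4+O(\theta).
\]
Lemma 2 now gives (\ref{count}), with the stated exception. The eigenvalue $E_n^\pm$ exists for $\theta<\theta_n^\pm$, and for large $n$ it does not exist at $\theta_n^\pm$. The two bounds of Lemma 2 then give (\ref{critical}).

\medskip\noindent\emph{Proof of (vi).}
We evaluate (\ref{hf}) on the quarter. In the given range of angles, (\ref{exact}) and (\ref{critical}) imply $\Psi(\pi^2)-\Psi(E)=O(1)$. Hence $\kappa=O(\theta^{1/2})$ by (\ref{Lambda}) and (b). Then $k\rho_0=\nu+O(1)$, and (a) and (b) give, on $[\rho_0,R]$,
\begin{equation}\label{Mbounds}
M^2\le C\theta^{-1/3},\quad -C\theta^{1/3}M\le M'\le0,\quad M(R)^{-2}=p+O(\theta),\quad \vartheta(R)-\vartheta(\rho_1)=\nu A+O(1).
\end{equation}

Let $v$ be the transformed eigenfunction. Let $\hat Q$ be the form (\ref{form}) on $\{\rho<R+1\}$, with the arm replaced by $\sum\kappa_j\tilde v_j^2$, so that $\hat Q(v,\cdot)=0$. Norms below are $H^1$-norms on this region unless the function is $u$ or its derivative. Let $W$ consist of the functions whose $\chi_0$-component vanishes on $[\rho_1,R]$. The form $\hat Q$ is uniformly coercive on $W$. This follows from (\ref{pj}), the coercivity estimate in Lemma 1, and the Poincar\'e inequality on $(\rho_0,\rho_1)$. The $\chi_0$-component $g$ of $v$ is therefore a nonzero solution of (\ref{bessel}) on $(\rho_1,R)$. We normalize it as $g=M\sin(\vartheta+\psi)$.

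Define an approximation $v^a$ as follows. Its $\chi_0$-component is $g$ on $(\rho_1,R)$. On $(\rho_0,\rho_1)$ it is the solution of (\ref{bessel}) with the boundary condition at $\rho_0$ and the value $g(\rho_1)=O(\theta^{-1/6})$ at $\rho_1$. On $T_1$ and in the higher modes, $v^a$ is $g(R)U$, with $U$ from Lemma 1, cut off in $(\rho_1,\rho_1+1)$. Let $f$ be a test function whose $\chi_0$-component vanishes at $\rho_1$. The bounds on $b_i$ and (\ref{pj}) give
\[
\hat Q(v^a,f)=\big(g'(R)+m^0g(R)\big)f_0+O(\theta^{5/6})\|f\| .
\]
Taking $f=v-v^a\in W$, we get $\|v-v^a\|=O(\theta^{5/6})$. Taking next a fixed $f$ supported in $|X|<1$ with $f_0=1$, we get $g'(R)+m^0g(R)=O(\theta^{5/6})$.

By (\ref{Mbounds}), $g'(R)^2+p^2g(R)^2=p+O(\theta^{1/3})$. Hence $g(R)^2=p^{-1}\sin^2\eta+O(\theta^{1/3})$. Differentiating the minimum of $a^0$ gives $dm^0/d\kappa=\tilde U_1^2+O(\kappa)$. On the other hand, (\ref{eta}) gives $d\eta/d\kappa=-1/p+O(\kappa)$, so that $dm^0/d\kappa=\sin^{-2}\eta+O(\kappa)$. The amplitude of the slowly decaying mode in the arm thus satisfies
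\[
\tilde v_1^2=1/p+O(\theta^{1/3}).
\]

Equation (\ref{bessel}) implies the identity
\[
2E\int_{\rho_1}^Rg^2=\Big[\rho\big(g'^2+(E-P_0)g^2\big)-gg'\Big]_{\rho_1}^R=Rp\,\big(1+O(\theta^{1/3})\big),
\]
where we used $g'(\rho_1)^2=O(\theta^{1/3})$ and $P_0(\rho_1)-E=O(\theta)$. The slow mode in the arm contributes $\tilde v_1^2/(2\kappa)$ to the squared $L^2$-norm of $u$, and all other parts contribute $O(\theta^{-1/3})$. Therefore
\[
\|u\|^2=\Big(\frac{\sqrt3}{2\pi\theta}+\frac1{\sqrt3\,\pi\kappa}\Big)\big(1+O(\theta^{1/3})\big).
\]

Next, $g'=M'\sin(\vartheta+\psi)+M^{-1}\cos(\vartheta+\psi)$. By (\ref{Mbounds}), $\int M'^2\le C\theta^{1/3}M(\rho_1)^2=O(1)$, while
\[
\int_{\rho_1}^RM^{-2}\cos^2(\vartheta+\psi)\,d\rho=\int\cos^2(\vartheta+\psi)\,d\vartheta=\frac{\nu A}2+O(1).
\]
For $\rho<R+1$ the transformed derivative $u_x$ is $v_\rho+O(\theta)(|\nabla v|+|v|)$, and $\|v\|=O(\theta^{-1/2})$. This region thus contributes $\frac12\nu A(1+O(\theta^{1/2}))$ to the numerator in (\ref{hf}). In the arm, $u_x=u_s\cos\alpha+u_t\sin\alpha$. There the slow mode alone contributes $\kappa\tilde v_1^2/2$, and the terms involving other modes are $O(1)$. Hence
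\[
\frac{dE}{d\theta}=\frac{\pi A}{\theta^2}\Big(\frac{\sqrt3}{2\pi\theta}+\frac1{\sqrt3\,\pi\kappa}\Big)^{-1}\big(1+O(\theta^{1/3})\big).
\]
Inserting $dE=-2\kappa\,d\kappa$ and integrating up to $\theta_c$, where $\kappa=0$, we obtain (\ref{threshold}). $\square$

\section{Explicit results}

Formula (\ref{gap}) takes an elementary form in three regimes.

Let $n$ be fixed, and let $a_n$ be the $n$th zero of $\Ai$. By (\ref{exact}), $\Lambda$ is exponentially close to the $n$th zero of $J_\nu$, which is $\nu+2^{-1/3}|a_n|\nu^{1/3}+O(\nu^{-1/3})$ \cite[Sec.~10.21]{dlmf}. Since $L=2\sigma/\pi+O(\theta^{2/3})$,
\[
\sqrt{E_n^\pm}=\frac\pi2\Big(1+2^{-1/3}|a_n|\nu^{-2/3}-\frac\sigma\nu+O(\nu^{-4/3})\Big).
\]
We insert this into $S$, using $dS/d\ln k=-\kappa/\pi$. We also use $J_\nu^2+Y_\nu^2=(2/\nu)^{2/3}\Bi(a_n)^2(1+O(\theta^{1/3}))$ and $\Bi(a_n)=-1/(\pi\Ai'(a_n))$. The result is
\[
E_n^--E_n^+=\frac{\pi\,e^{-\sqrt3\,\sigma}}{2^{4/3}\Ai'(a_n)^2\,\nu^{2/3}}\,
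\exp\Big(-\big[2\ln(2+\sqrt3)-\sqrt3\big]\nu+\sqrt3\,2^{-1/3}|a_n|\nu^{1/3}\Big)\big(1+O(\theta^{1/3})\big),
\]
where the error constant now depends on $n$. The factor $e^{-\sqrt3\sigma}$, with $\sigma\approx0.3695$, comes from the inner corner. It would be missed by a one-dimensional model with a hard wall at $\rho=R$.

Next let $E=E_n^+$ stay in a compact subset of $(\pi^2/4,\pi^2)$. Then $\Delta$ is exponentially small, $\omega\asymp1$, and (b) applies, so every error in the derivation of (\ref{gap2}) is $O(\theta)$. We get
\[
E_n^--E_n^+=\frac{\theta E}{\sqrt{E-\pi^2/4}}\;e^{-2\pi S(E)/\theta}\,\big(1+O(\theta)\big).
\]

Finally, for $\kappa=o(\theta^{1/3})$ the gap is asymptotic to $2\pi^2\theta/(3\sqrt3)$. By (\ref{rule}) this is one third of the distance between neighbouring pairs. The same ratio appears in (\ref{critical}): the steps between consecutive values of $A/\theta_c$ tend alternately to $1/3$ and $2/3$.

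Summing the alternating series gives $\eta_*\approx1.1755$. If the remainder in (\ref{critical}) is dropped, we get
\[
\theta_1^-\approx72.3^\circ,\qquad \theta_2^+\approx32.5^\circ,\qquad \theta_2^-\approx25.4^\circ .
\]
The theorem guarantees no accuracy for such small $n$, but the first value is within one degree of the $71.5^\circ$ computed in \cite{beps}. From (\ref{count}) we have $N=2A/\theta+O(1)$ with $2A\approx1.3697$, about six times the earlier lower bound.

For $\theta_c-\theta\le\theta_c^{10/3}$ the second term on the left of (\ref{threshold}) is absorbed by the error, and
\[
\pi^2-E_n^\pm=\gamma\,(\theta_c-\theta)^2\big(1+O(\theta_c^{1/3})\big),\qquad \gamma=\frac{3\pi^4A^2}{4\theta_c^4}.
\]
This is the law observed numerically in \cite{beps}. It holds only in a narrow window. For $\theta_c^3\ll\theta_c-\theta\le\theta_c^2$ the second term dominates, and the binding energy is asymptotic to $2\pi^2A(\theta_c-\theta)/(\sqrt3\,\theta_c)$.

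We have not estimated $\theta_0$. In particular, simplicity and strict alternation at all angles, and the quadratic law at the first few critical angles, are not proved here.

\end{document}
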